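\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\divg}{div}
\numberwithin{equation}{section}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\tht}{\theta}
\newcommand{\til}{\tilde}

\begin{document}

\title[Transition Fronts in Disordered Media]
{Transition Fronts in Disordered Media: A Short Proof of Existence, Uniqueness, and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zlato\v s's theorem on transition fronts for reaction-advection-diffusion equations in cylinders, with periodic advection and diffusion and general inhomogeneous reactions. We keep the original hypotheses and obtain all the uniform estimates in the theorem. Existence follows from one spreading estimate and the maximum principle. Stability and uniqueness follow from a single contraction, which also shows that the convergence is exponentially fast near the front.
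\end{abstract}

\maketitle

\section{Introduction and Results} \label{S1}

This paper concerns the equation
\begin{equation} \label{1.1}
u_t=\calL u+f(x,u), \qquad \calL u\equiv \divg(A(x)\nabla u)-q(x)\cdot\nabla u,
\end{equation}
on the cylinder $D\equiv\bbR\times\bbT^{d-1}$. All solutions take values in $[0,1]$, and one may think of $u$ as the temperature of a burning medium. The flow $q$ and the diffusion matrix $A$ will be periodic, while the reaction $f$ may vary with $x$ arbitrarily within fixed bounds. In such a medium the role of traveling waves is played by the following solutions \cite{BH2}.

\begin{definition} \label{D.1.1}
A solution $w:\bbR\times D\to[0,1]$ of \eqref{1.1} is a {\it right-moving transition front} if two conditions hold. For each $t$ we have $w(t,x)\to 1$ as $x_1\to-\infty$ and $w(t,x)\to 0$ as $x_1\to\infty$, uniformly in the other coordinates. For each $\eps>0$, the set $\{x\,|\,\eps<w(t,x)<1-\eps\}$ lies in a slab $I\times\bbT^{d-1}$ whose length $|I|$ is bounded uniformly in $t$. {\it Left-moving} fronts are defined by exchanging the two limits.
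\end{definition}

For periodic ignition reactions, fronts were constructed by Xin \cite{Xin} and by Berestycki and Hamel \cite{BH}. For non-periodic ones with a constant ignition temperature and $d=1$, existence is due to Nolen and Ryzhik \cite{NR} and to Mellet, Roquejoffre, and Sire \cite{MRS}. Uniqueness and stability in that setting were proved by Mellet, Nolen, Roquejoffre, and Ryzhik \cite{MNRR}. Zlato\v s \cite{Z} then treated all dimensions and much more general reactions. His later paper \cite{Z2} adapts the argument to bistable reactions, and refers to \cite{Z} for the details of uniqueness and stability. Our aim is to give a simpler proof of the main theorem of \cite{Z}, whose hypotheses we now recall.

\medskip
{\it (H1): The function $f$ is $K$-Lipschitz on $D\times[0,1]$, and $f_0(u)\le f(x,u)\le f_1(u)$. Here $f_0,f_1$ are Lipschitz, vanish at $0$ and $1$, and decrease near $1$. For some $\tht\in(0,1)$ and $\tht'\in[0,1)$, the function $f_0$ is zero on $[0,\tht]$ and positive on $(\tht,1)$, and $f_1$ is zero on $[0,\tht']$ and positive on $(\tht',1)$.}

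\medskip
{\it (H2): Both $q$ and $A$ are $p$-periodic in $x_1$. The field $q$ is Lipschitz and divergence-free, and $q_1$ has mean zero over a period cell. The matrix $A\in C^{1,1}(D)$ is symmetric and uniformly positive definite.}
\medskip

Let $c_0>0$ be the speed of the right-moving pulsating front for \eqref{1.1} with reaction $f_0$ (see \cite{BH}). This front is a solution $W$ that increases in $t$ and satisfies
\begin{equation} \label{1.2}
W(t+p/c_0,x+pe_1)=W(t,x), \qquad \lim_{x_1-c_0t\to-\infty}W=1, \qquad \lim_{x_1-c_0t\to\infty}W=0.
\end{equation}
The statement of the theorem presupposes the existence of $W$, and this is the only fact about fronts that we will quote. For $\lambda>0$, let $\kappa(\lambda)$ be the periodic principal eigenvalue determined by
\begin{equation} \label{1.3}
\calL\big(\gamma e^{-\lambda x_1}\big)=\kappa(\lambda)\,\gamma e^{-\lambda x_1} \qquad\text{for some periodic } \gamma>0.
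\end{equation}
Let $\zeta_0>0$ be the number for which $\min_{\lambda>0}(\zeta_0+\kappa(\lambda))/\lambda=c_0$, and let $\zeta_0^-$ be the same number for the equation reflected by $x_1\mapsto-x_1$.

\begin{definition} \label{D.1.2}
Let $\zeta>0$, and let $g\in C([0,1])$ be positive on $(0,1)$. Put
\[
\alpha_f(x)\equiv\inf\big(\{u\in(0,1)\,|\,f(x,u)\ge\zeta u\}\cup\{1\}\big).
\]
We say that $f$ {\it $\zeta$-majorizes} $g$ if $f(x,u)\ge g(u)$ whenever $\alpha_f(x)\le u\le 1$.
\end{definition}

\begin{theorem}[Zlato\v s \cite{Z}] \label{T.1.3}
Assume (H1) and (H2), and let $f$ $\zeta$-majorize $g$ for some $\zeta<\zeta_0$. In all claims that involve left-moving fronts, the bounds by $\zeta_0$ are also required for $\zeta_0^-$.

(i) If $f_1'(0)<\zeta_0$, then \eqref{1.1} has a right-moving transition front $w_+$ and a left-moving one $w_-$, with $(w_\pm)_t>0$.

(ii) If $\tht'>0$ and $f$ is non-increasing in $u$ on $[\tht'',1]$ for some $\tht''<1$, then each right-moving (left-moving) transition front is a time shift of $w_+$ (of $w_-$).

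(iii) In the setting of (ii), let $Y,\mu,\nu>0$. There are $L_\nu$, depending only on $q,A,f_0,\nu$, and $s_\eps$, depending only on $q,A,f_0,f_1,\zeta,g,K,\tht'',Y,\mu,\nu,\eps$, such that the following hold for each $a\in\bbR$ and each solution $u$ with initial datum $u_0$.

(a) If $(\tht+\nu)\chi_{(-\infty,a]}(x_1)\le u_0(x)\le e^{-\mu(x_1-a-Y)}$, then there is $\tau_u$ such that
\[
\|u(t,\cdot)-w_+(t+\tau_u,\cdot)\|_\infty<\eps \qquad\text{for all $\eps>0$ and $t\ge s_\eps$.}
\]
The reflected statement holds for $w_-$.

(b) If $L\ge L_\nu$ and $(\tht+\nu)\chi_{[a-L,a+L]}(x_1)\le u_0(x)\le e^{-\mu(|x_1-a|-L-Y)}$, then there are $\tau_{u,\pm}$ such that
\[
\|u(t,\cdot)-w_+(t+\tau_{u,+},\cdot)-w_-(t+\tau_{u,-},\cdot)+1\|_\infty<\eps \qquad\text{for all $\eps>0$ and $t\ge s_\eps$.}
\]
\end{theorem}

{\it Remarks.} 1. When $\calL=\Delta$ we have $\kappa(\lambda)=\lambda^2$ and $\zeta_0=\zeta_0^-=c_0^2/4$. This case is stated as a separate theorem in \cite{Z}.
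\smallskip

2. We also obtain a rate, which \cite{Z} does not provide. The convergence in (iii) is exponential in a weighted norm, and in particular near the front (Proposition \ref{P.3.2}).
\smallskip

We end the introduction by comparing the two proofs. In \cite{Z}, the width of the approximate fronts is bounded by following a race between two interface positions, and this rests on a Liouville theorem and a compactness argument over all reactions. In Section \ref{S2} we replace the last two by an integration by parts. We then define a single position, for which the exponential decay ahead of the front is immediate from the maximum principle.

For (ii) and (iii), the proof in \cite{Z} shows Lyapunov stability, identifies an optimal time shift, and obtains convergence by a sliding argument for limiting entire solutions. A further argument by contradiction makes the convergence uniform, and these steps are then adapted to the Cauchy problem. In Section \ref{S3} we instead trap the solution between barriers attached to two time shifts of the front, and show that the gap between the shifts shrinks by a fixed factor in a fixed time. This covers (a) and (b) together, with uniform constants, and uniqueness is a corollary (Section \ref{S4}). The only passage to a limiting solution is the one that produces the front.

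Several ingredients are borrowed. From \cite{Z} we take the subsolution in Lemma \ref{L.2.1}, the use of the gap between $c_0$ and the speed associated with $\zeta$, and barriers containing an unbounded exponential. Barriers of this general kind go back to Fife and McLeod \cite{FM}, and the construction of fronts as limits of increasing solutions is that of \cite{MRS,NR}. Envelopes of cones like \eqref{2.6} appear in \cite{Wang}, and a regularized front position is used in \cite{SS}. The contraction is a version of Chen's squeezing method \cite{Chen}. It was applied to transition fronts in \cite{MNRR,SS}, where it also leads to uniqueness, under the assumption that the state $1$ is linearly stable. That assumption is not available here. What allows us to squeeze without it is that $f\ge0$ makes the unbounded lower barrier a subsolution on the whole cylinder (Lemma \ref{L.3.1}).

\section{Existence of Fronts for General Reactions} \label{S2}

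In this section we prove Theorem \ref{T.1.3}(i). By reflection it suffices to consider right-moving fronts. We extend $f$ and $f_0$ by zero to $u\notin[0,1]$, and write $S_R(b)\equiv\{x\in D\,|\,|x_1-b|\le R\}$. Constants, such as $C$ (large) and $m>0$ (small), may depend on $q,A,f_0,f_1,\zeta,g,K$ and on the parameters indicated, but never on $f$. We may therefore translate by multiples of $pe_1$ freely.

We will use the maximum principle and interior parabolic estimates (see \cite{Fri,Lie}), together with the following bound. If $z\ge0$ satisfies $z_t\ge\calL z-Kz$ on $[s,t]\times D$ and $1\le t-s\le R$, then
\begin{equation} \label{2.1}
z(t,x)\ge m_R\int_{S_1(b)}z(s,y)\,dy \qquad\text{for all $b\in\bbR$ and $x\in S_R(b)$.}
\end{equation}
This holds because the heat kernel of $\calL$ is continuous, positive, and invariant under translation by $pe_1$.

Increasing $\zeta$ preserves the majorization hypothesis, so we may assume $f_1'(0)<\zeta<\zeta_0$. Then $\alpha_f\ge\tht_1$ for a constant $\tht_1\in(0,\tht]$. By the definition of $\zeta_0$ we can fix $\lambda>0$ and $c\in(0,c_0)$ with $c\lambda\ge\zeta+\kappa(\lambda)$. Take $\gamma$ from \eqref{1.3} with $\gamma(0)=1$, and let $\xi(x)\equiv x_1-\lambda^{-1}\log\gamma(x)$. Then $\xi-x_1$ is periodic, $\xi(0)=0$, and
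\begin{equation} \label{2.2}
\psi_t\ge\calL\psi+\zeta\psi \qquad\text{for each positive multiple $\psi$ of } e^{-\lambda(\xi(x)-ct)}.
\end{equation}

The formal adjoint of $\calL$ is $\calL^*=\divg(A\nabla\,\cdot\,)+q\cdot\nabla$. The periodic functions $\calL x_1$ and $\calL^*x_1$ have mean zero. Hence the Fredholm alternative gives $H,H^*\in C^2(D)$, vanishing at $0$ and differing from $x_1$ by periodic functions, with $\calL H=\calL^*H^*=0$. For $\Phi\in C^2(\bbR)$ and $r>0$ we have
\begin{equation} \label{2.3}
\calL\big[\Phi(H/r)\big]=r^{-2}\,\Phi''(H/r)\,\nabla H\cdot A\nabla H,
\end{equation}
and similarly for $\calL^*$ and $H^*$.

\begin{lemma} \label{L.2.1}
For each $\nu\in(0,1-\tht)$ there are $L_\nu$ and $v\in C^2(D)$, depending only on $q,A,f_0,\nu$, such that $v$ is supported in $S_{L_\nu-p}(0)$ and
\[
0\le v\le v(0)=\tht+\nu, \qquad \calL v+f_0(v)\ge0.
\]
The solution of \eqref{1.1} with initial datum $v$ is non-decreasing in $t$.
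\end{lemma}

\begin{proof}
Take $\Phi\in C_c^2(\bbR)$ with $0\le\Phi\le\Phi(0)=\tht+\nu$ and with $\Phi''\ge0$ wherever $\Phi\le\tht+\frac\nu2$ (round off the corners of a triangle). Since $f_0$ is positive on $[\tht+\frac\nu2,\tht+\nu]$, \eqref{2.3} shows that $v\equiv\Phi(H/r)$ works for large $r$. The solution $u$ starting from $v$ satisfies $u(s,\cdot)\ge v$ for all $s\ge0$, and so $u(t+s,\cdot)\ge u(t,\cdot)$.
\end{proof}

The next lemma says that a fire, once lit, spreads at any speed below $c_0$.

\begin{lemma} \label{L.2.2}
Let $\nu\in(0,1-\tht)$, $c'\in(0,c_0)$, and $\eps,R>0$. There is $T=T(\nu,c',\eps,R)$ with the following property. Let $u$ solve \eqref{1.1} for $t>0$, let $y\in D$, and assume that either

(A) $u$ is non-decreasing in $t$ and $u(0,y)\ge\min\{\alpha_f(y),\tht+\nu\}$, or

(B) $u(0,\cdot)\ge\tht+\nu$ on $S_{L_\nu}(y_1)$.

\noindent Then $u(t,x)\ge1-\eps$ whenever $t\ge T$ and $-R\le x_1-y_1\le c't+R$.
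\end{lemma}

\begin{proof}
We may assume that $0\le y_1<p$ and that $\eps$ is small. In case (B), $u$ lies above the solution starting from $v$, which satisfies (A) at the point $0$. So it suffices to treat (A).

{\it Step 1: a bounded slab.} Let $F(t,x)\equiv f(x,u(t,x))\ge0$. Fix a non-negative $\Phi\in C_c^2(\bbR)$ equal to $1$ on $[-1,1]$, and let $\phi\equiv\Phi(H^*/r)$ with $r$ large. Then $\phi=1$ on $S_{r/2}(0)$ and $\int\phi\le Cr$, while $\int|\calL^*\phi|\le C/r$ by \eqref{2.3}. Multiplying \eqref{1.1} by $\phi$ and integrating gives
\[
\int_1^{1+r^2}\!\!\int_D F\phi=\left[\int_D u\phi\right]_{t=1}^{t=1+r^2}-\int_1^{1+r^2}\!\!\int_D u\,\calL^*\phi\le Cr.
\]
Thus $\int_{S_{r/2}(0)}F(t,\cdot)\le C/r$ for some $t\in[1,1+r^2]$. The function $F(t,\cdot)$ is $C$-Lipschitz by parabolic regularity. Hence for a large $r$, independent of $f$ and $u$,
\[
F(t,\cdot)<\min\Big\{\min_{[\tht_1,1-\eps]}g,\ \min_{[\tht+\nu,1-\eps]}f_0\Big\} \qquad\text{on } S_{r/2}(0).
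\]
Since $u(t,y)\ge u(0,y)$, this and (A) force $u(t,y)>1-\eps$. The same bound shows that $u(t,\cdot)$ never equals $1-\eps$ on the connected set $S_{r/2}(0)$. Therefore $u>1-\eps$ on $S_{r/2}(0)$ at all times $t\ge T_1\equiv1+r^2$. We take $r\ge 2(R+p)$.

{\it Step 2: the half-cylinder $x_1\ge0$.} Fix $\beta\in(c'/c_0,1)$, and fix $\eps_0>0$ such that $f_0$ decreases on $[1-2\eps_0,1]$. By the strong maximum principle and \eqref{1.2}, $W_t$ has a positive lower bound on the set $\{\tht\le W\le1-\eps_0\}$. So for small $\eps\le\eps_0$ we have
\[
f_0(W)-(1-\beta)W_t\le f_0(W-\eps)
\]
on this set. The inequality also holds where $W\le\tht$, because $f_0(W)=0$ there, and where $W\ge1-\eps_0$, by monotonicity of $f_0$. Hence $\underline u(t,x)\equiv W(\beta t-t_0,x)-\eps$ is a subsolution of \eqref{1.1}.

Choose $t_0$ so large that $\underline u(T_1,x)\le0$ for $x_1\ge0$. By Step 1, $\underline u\le1-\eps\le u$ when $x_1=0$ and $t\ge T_1$. Thus $u\ge\underline u$ for $x_1\ge0$ and $t\ge T_1$. Since $\beta c_0>c'$, we have $\underline u\ge1-2\eps$ for $x_1\le c't+R+p$ and all large $t$. This proves the lemma with $2\eps$ in place of $\eps$.
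\end{proof}

Theorem \ref{T.1.3}(i) is contained in the following result.

\begin{proposition} \label{P.2.3}
There are a solution $w$ of \eqref{1.1} on $\bbR\times D$, a function $X\in C^1(\bbR)$ with $c\le X'\le C$, and constants $\ell_\eps,m_R>0$ (for all $\eps,R>0$) such that
\begin{gather}
w(t,x)\le Ce^{-\lambda(x_1-X(t))} \ \text{ on $\bbR\times D$}, \qquad w(t,x)\ge1-\eps \ \text{ if } x_1\le X(t)-\ell_\eps, \label{2.4}\\
w_t(t,x)\ge m_R \ \text{ if } x\in S_R(X(t)). \label{2.5}
\end{gather}
\end{proposition}

\begin{proof}
Let $\nu\equiv(1-\tht)/2$, and let $u$ be the solution starting from $v$. Call a point $(s,y)$ {\it hot} if $u(s,y)\ge\min\{\alpha_f(y),\tht+\nu\}$. At hot points we have $u\ge\tht_1$, and Lemma \ref{L.2.2}(A) applies there. At all other points $f(x,u)\le\zeta u$. Let each hot point emit a signal that travels right at speed $c$, and record the position of the leading signal:
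\begin{equation} \label{2.6}
X(t)\equiv\sup\{\xi(y)+c(t-s)\,|\,(s,y)\text{ is hot and }0\le s\le t\}.
\end{equation}
Then $X(t)-ct$ is non-decreasing, and $X(0)\ge0$ because $(0,0)$ is hot. Fix $C_0\ge1$ with $v\le C_0e^{-\lambda\xi}$. By \eqref{2.2} and $f\le Ku$,
\begin{equation} \label{2.7}
u(t,\cdot)\le C_0e^{-\lambda(\xi-b)} \quad\text{implies}\quad u(t+s,\cdot)\le C_0e^{Ks}e^{-\lambda(\xi-b-cs)} \ \text{ for } s\ge0.
\end{equation}
Taking $t=b=0$ shows that $X$ is finite and $X(0)\le C$. We claim that for all $t\ge0$,
\begin{align}
u(t,x)&\le C_0e^{-\lambda(\xi(x)-X(t))}, \label{2.8}\\
X(t+1)&\le X(t)+C_1, \label{2.9}\\
u(t,x)&\ge1-\eps \qquad\text{if } X(0)\le\xi(x)\le X(t)-\ell_\eps. \label{2.10}
\end{align}

Fix $t$ and let $\psi(s,x)\equiv C_0e^{-\lambda(\xi(x)-X(t)+c(t-s))}$ for $s\in[0,t]$. We have $\psi(0,\cdot)\ge v$ because $X(t)\ge ct$, and $\psi\ge1$ at hot points by \eqref{2.6}. So $z\equiv u-\psi$ is initially non-positive and satisfies $z_s\le\calL z+\zeta z$ wherever it is positive. The maximum principle gives \eqref{2.8}.

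By \eqref{2.8} and \eqref{2.7}, hot points $(s,y)$ with $s\in[t,t+1]$ satisfy $\xi(y)\le X(t)+C$. This gives \eqref{2.9}.

To prove \eqref{2.10}, let $n\ge0$ be the least integer with $X(n)\ge\xi(x)$, so that $X(n)\le\xi(x)+C_1$. Pick a hot point $(s,y)$ with $s\le n$ and $X(n)-1\le\xi(y)+c(n-s)\le X(n)$. Then
\[
-C_1\le\xi(x)-\xi(y)\le c(n-s)+1.
\]
Since $X(t)-X(n)\ge\ell_\eps-C_1$, \eqref{2.9} makes $t-n$ as large as we like when $\ell_\eps$ is large. Lemma \ref{L.2.2}(A), applied from time $s$ with $c'=c$, now yields \eqref{2.10}.

Next let $u_n$ be the solution starting from $v(x+npe_1)$, and define $X_n$ by \eqref{2.6} for $u_n$. Then \eqref{2.8}--\eqref{2.10} hold for $u_n,X_n$ with the same constants, and $X_n(0)\to-\infty$. By \eqref{2.9} there are $t_n\to\infty$ with $X_n(t_n)\in[0,C_1]$ for large $n$. Along a subsequence, $u_n(t_n+t,x)$ converges in $C^{1,2}_{\rm loc}$ to a solution $w$ on $\bbR\times D$ with $w_t\ge0$. The function $\bar X(t)\equiv\limsup_nX_n(t_n+t)$, taken along this subsequence, satisfies \eqref{2.9}, and $\bar X(t)-ct$ is non-decreasing. From now on let $X$ denote the convolution of $\bar X$ with a fixed smooth, compactly supported probability density. Then $c\le X'\le C$ and $|X-\bar X|\le C$, so \eqref{2.8} and \eqref{2.10} give \eqref{2.4} after an adjustment of constants.

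It remains to prove \eqref{2.5}. Given $t$, let $b\equiv X(t-1)-\ell_{1/4}-1$. By \eqref{2.4} and $X'\ge c$ there is a constant $T$ such that $w(t-1,\cdot)\ge\frac34$ and $w(t-T,\cdot)\le\frac14$ on $S_1(b)$. Hence $\int_{S_1(b)}w_t(s,\cdot)\ge m$ for some $s\in[t-T,t-1]$. The bound \eqref{2.1} applies to $w(\cdot+h,\cdot)-w$ for each $h>0$, and therefore to $w_t$. This gives \eqref{2.5}.
\end{proof}

\section{Stability of Fronts for Ignition Reactions} \label{S3}

We now assume the hypotheses of Theorem \ref{T.1.3}(ii) and prove (iii) for the front $w_+=w$ from Proposition \ref{P.2.3}. Constants may also depend on $\tht'',Y,\mu,\nu$. Since $u_0\le1$, decreasing $\mu$ or $\nu$ only weakens the hypotheses, so we assume $\mu\le\lambda/2$ and $\nu<1-\tht$. We often omit the variable $x$. Let
\[
E(s)\equiv e^{-\mu(\xi-X(s))}, \qquad \omega\equiv\frac{\mu\zeta}{2\lambda}.
\]
Since $e^{-\mu\xi}$ is a concave power of $e^{-\lambda\xi}$, \eqref{1.3} gives $\calL E\le\frac\mu\lambda\kappa(\lambda)E$. Together with $X'\ge c$, this yields
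\begin{equation} \label{3.1}
E_s-\calL E\ge2\omega E.
\end{equation}
Parabolic regularity shows that $w_t\le C$. Far ahead of $X(t)$ we have $w\le\tht'$, so $w_t=\calL w$ there, and interior estimates show that $w_t$ obeys the exponential bound in \eqref{2.4}. As $\lambda\ge2\mu$, we obtain
\begin{equation} \label{3.2}
w(s')+w_t(s')\le C\min\{1,E(s)^2\}\le CE(s) \qquad\text{for } |s'-s|\le1.
\end{equation}

All our barriers come from the two-parameter family
\[
V(s,\del)\equiv w(s-M\del)+\del E(s).
\]

\begin{lemma} \label{L.3.1}
There are constants $M\ge1$, $\del_0\in(0,1/M]$, $R$, and $C_2$ such that the following hold for $|\del|\le\del_0$.

(i) For each $\tau\in\bbR$ and for $t\ge0$, the function $V(t+\tau,\del e^{-\omega t})$ is a supersolution of \eqref{1.1} if $\del\ge0$, and a subsolution if $\del\le0$.

(ii) We have $|V_s|+|V_\del|\le CE(s)$ and $V_s-V_\del\le C_2\,\chi_{S_R(X(s))}$.
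\end{lemma}

\begin{proof}
(i) Let $\del\ne0$ and $U\equiv V(t+\tau,\del e^{-\omega t})$. Below, $E$ is evaluated at $s\equiv t+\tau$, and $w,w_t$ at the time $s-M\del e^{-\omega t}\in[s-1,s+1]$. By \eqref{3.1},
\[
\frac{U_t-\calL U-f(x,U)}{\del e^{-\omega t}}\ge M\omega w_t+(\omega-Q)E, \qquad\text{where } Q\equiv\frac{f(x,U)-f(x,w)}{U-w}\le K.
\]
We must make the right side non-negative. Let $\beta\equiv(1-\tht'')/2$. By \eqref{2.4} there is $R_0$, independent of $M$ and $\del_0$, such that
\begin{align*}
w\le\tht'/2 \ \text{ and } \ E\le\tht'/2 &\qquad\text{if } x_1\ge X(s)+R_0,\\
1-w\le\beta\min\{1,\omega/K\} &\qquad\text{if } x_1\le X(s)-R_0.
\end{align*}
In the first region $w,U\le\tht'$, so $Q=0$. In the second region $w\ge\tht''$, so $Q\le0$ if also $U\ge\tht''$. If instead $U<\tht''$, then $w-U\ge\beta$, and $f\ge0$ gives
\[
Q\le\frac{f(x,w)}\beta\le\frac{K(1-w)}\beta\le\omega.
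\]
Finally, on $S_{R_0}(X(s))$ we have $E\le C$ and, by \eqref{2.5}, $w_t\ge m$, with constants independent of $M$ and $\del_0$. We choose $M$ so that $M\omega m\ge KC$. We then choose $\del_0\le1/M$ so that $\del_0\mu X'\le\frac12$.

(ii) We have $V_s=w_t+\del\mu X'E$ and $V_\del=E-Mw_t$, so the first claim follows from \eqref{3.2}. Moreover,
\[
V_s-V_\del\le(M+1)w_t-\tfrac12E\le C_2\min\{1,E^2\}-\tfrac12E.
\]
The right side is at most $C_2$, and it is negative unless $(2C_2)^{-1}\le E\le2C_2$.
\end{proof}

The second inequality in (ii) says that we can improve the time shift of a barrier by increasing $|\del|$, at a cost paid only on a bounded slab. By (i), the increase in $|\del|$ then dies out. This is the mechanism of the contraction.

\begin{proposition} \label{P.3.2}
There are constants $t_0,\sigma>0$ with the following property. If $u$ solves \eqref{1.1} and
\begin{equation} \label{3.3}
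(\tht+\nu)\chi_{[a-2L_\nu,a]}(x_1)\le u_0(x)\le e^{-\mu(x_1-a-Y)},
\end{equation}
then there is $\tau_u$ such that $|X(\tau_u)-a|\le C$ and
\begin{equation} \label{3.4}
|u(t)-w(t+\tau_u)|\le Ce^{-\sigma t}E(t+\tau_u) \qquad\text{for all } t\ge t_0.
\end{equation}
\end{proposition}

\begin{proof}
After a time shift of $w$ and $X$ we may assume $X(0)=a$.

{\it Step 1: trapping.} For a large constant $\tau_0\ge1$ we have $u_0\le\frac{\del_0}4E(\tau_0)\le V(\tau_0,\frac{\del_0}4)$. So Lemma \ref{L.3.1}(i) gives $u(t)\le V(t+\tau_0,\frac{\del_0}4e^{-\omega t})$ for $t\ge0$. By \eqref{3.2}, the function $V(0,-\frac{\del_0}4)$ is negative outside a slab $S_C(a)$, and it is at most $1-m$ on that slab. Hence Lemma \ref{L.2.2}(B) gives a constant $t_0>0$ with $u(t_0)\ge V(0,-\frac{\del_0}4)$.

Let $\rho_0\equiv t_0+\tau_0$ and $\eta\equiv\del_0/(4\rho_0)$, so that $\eta\le M\eta\le\frac14$. We say that an interval $[\tau,\tau+\rho]$ with $0<\rho\le\rho_0$ {\it traps $u$ at time $t$} if
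\begin{equation} \label{3.5}
V(t+\tau,-\del_-)\le u(t)\le V(t+\tau+\rho,\del_+)
\end{equation}
for some $\del_\pm\in[0,\eta\rho]$. By Lemma \ref{L.3.1}(i), it then traps $u$ at all later times. We have shown that $I_0\equiv[-t_0,\tau_0]$ traps $u$ at time $t_0$.

{\it Step 2: contraction.} We claim that there are constants $k\in(0,\frac14]$ and $T$ such that if $[\tau,\tau+\rho]$ traps $u$ at time $t$, then a subinterval of length $(1-k)\rho$ traps $u$ at time $t+T$.

For $t'\ge t$ let
\[
z_+(t')\equiv V(t'+\tau+\rho,\del_+e^{-\omega(t'-t)})-u(t'), \qquad z_-(t')\equiv u(t')-V(t'+\tau,-\del_-e^{-\omega(t'-t)}).
\]
By Lemma \ref{L.3.1}(i), both functions are non-negative and satisfy $z_{t'}\ge\calL z-Kz$. Since $M\del_\pm\le\rho/4$, \eqref{2.5} gives
\[
z_+(t)+z_-(t)\ge w(t+\tau+\tfrac34\rho)-w(t+\tau+\tfrac14\rho)\ge m\rho \qquad\text{on } S_1(X(t+\tau)).
\]
Let $\Sigma$ be the union of the slabs $S_R(X(s))$ over $s\in[t+\tau,t+\tau+\rho_0+2]$, with $R$ from Lemma \ref{L.3.1}. Then \eqref{2.1} yields a constant $m'>0$ such that $z_+(t+1)\ge m'\rho\chi_\Sigma$ or $z_-(t+1)\ge m'\rho\chi_\Sigma$. Put $k\equiv\min\{\eta,m'/C_2\}$ and $h\equiv k\rho$, and note that $\del_\pm+h\le2\eta\rho\le\del_0$.

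In the first case let $s\equiv t+1+\tau+\rho$ and $\del\equiv\del_+e^{-\omega}$. Integrating the bound on $V_s-V_\del$ along a segment gives
\[
u(t+1)\le V(s,\del)-C_2h\chi_\Sigma\le V(s-h,\del+h).
\]
In the second case let $s\equiv t+1+\tau$ and $\del\equiv\del_-e^{-\omega}$. The same bound gives
\[
u(t+1)\ge V(s,-\del)+C_2h\chi_\Sigma\ge V(s+h,-\del-h).
\]
So at time $t+1$, \eqref{3.5} holds for one of the intervals $[\tau,\tau+\rho-h]$ and $[\tau+h,\tau+\rho]$, with new values $\del_\pm\le2\eta\rho$. By Lemma \ref{L.3.1}(i), after a further time $\omega^{-1}\log4$ it holds with $\del_\pm\le\frac12\eta\rho\le\eta(1-k)\rho$. This proves the claim.

{\it Step 3: iteration.} We obtain nested intervals $I_n$ of lengths $\rho_n\equiv(1-k)^n\rho_0$ that trap $u$ at all times $t\ge t_0+nT$. Let $\tau_u\in I_0$ be their common point. Since $w(t+\tau_u)=V(t+\tau_u,0)$, \eqref{3.5} and the first bound in Lemma \ref{L.3.1}(ii) give $|u(t)-w(t+\tau_u)|\le C\rho_nE(t+\tau_u)$ for $t\ge t_0+nT$. This is \eqref{3.4}.
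\end{proof}

\begin{proof}[Proof of Theorem \ref{T.1.3}(iii)]
Assume \eqref{3.3}, and let $J$ be a bounded or unbounded interval of length at least $2L_\nu$, with right endpoint $a$, such that $u_0(x)\ge\tht+\nu$ for $x_1\in J$. Shift $w$ and $X$ so that $\tau_u=0$. We will find $s_\eps$, independent of $J$, such that for $t\ge s_\eps$,
\begin{equation} \label{3.6}
|u(t,x)-w(t,x)|\le\eps \ \text{ if } x_1\in J\cup[a,\infty), \qquad w(t,x)\ge1-\eps \ \text{ if } x_1\le a.
\end{equation}
The second bound follows from \eqref{2.4} and $X(t)\ge a-C+ct$. For any fixed $R'$, the first bound holds for $x_1\ge X(t)-R'$ and large $t$ by \eqref{3.4}. If $R'\ge\ell_\eps$, then $w\ge1-\eps$ at the remaining points, and it suffices to show that $u\ge1-\eps$ there too.

By \eqref{3.4} and \eqref{2.4} there are constants $R_1,s_1$ such that $u(s)\ge\tht+\nu$ on $S_{L_\nu}(X(s)-R_1)$ for all $s\ge s_1$. If $X(s_1)-R_1\le x_1\le X(t)-R'$, then $x_1=X(s)-R_1$ for some $s\ge s_1$, and $t-s\ge(R'-R_1)/C$. For large $R'$, Lemma \ref{L.2.2}(B) applied from time $s$ gives $u(t,x)\ge1-\eps$. Any smaller $x_1\in J\cup[a,\infty)$ is within distance $C$ of the center of a subinterval of $J$ of length $2L_\nu$. There Lemma \ref{L.2.2}(B) applied from time $0$ gives $u(t,x)\ge1-\eps$ for large $t$. This proves \eqref{3.6}.

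Claim (a) is the case $J=(-\infty,a]$. For (b), apply \eqref{3.6} and its reflection with $J=[a-L,a+L]$, where $a$ now denotes the center. For large $t$ and $x_1\ge a$, they show that $u$ is within $\eps$ of a time shift of $w_+$, while the corresponding shift of $w_-$ is within $\eps$ of $1$. For $x_1\le a$ the roles of $w_\pm$ are exchanged. Since $\eps$ is arbitrary, (b) follows.
\end{proof}

\section{Uniqueness of Fronts for Ignition Reactions} \label{S4}

Finally, we prove Theorem \ref{T.1.3}(ii). Let $\til w$ be any right-moving transition front; constants may now depend on it. We will show that $\til w(t,\cdot)$ is an admissible initial datum in (iii)(a), uniformly in $t$.

Let $\nu\equiv(1-\tht)/2$. By Definition \ref{D.1.1} and connectedness of half-cylinders, there are $Z(t)$ and constants $\til\ell_\eps$ (for all $\eps>0$) such that
\begin{equation} \label{4.1}
\til w(t,x)\ge\tht+\nu \ \text{ if } x_1\le Z(t), \qquad \til w(t,x)\le\eps \ \text{ if } x_1\ge Z(t)+\til\ell_\eps.
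\end{equation}
Fix $c'\in(c,c_0)$. Then
\begin{equation} \label{4.2}
Z(s)\le Z(t)-c'(t-s)+C \qquad\text{for all } s\le t.
\end{equation}
For large $t-s$ this follows from \eqref{4.1} and Lemma \ref{L.2.2}(B). For bounded $t-s$, note that $\til w(s,\cdot)$ lies above a translate of the subsolution $v$ by a multiple of $pe_1$, centered within distance $C$ of $Z(s)$. So does $\til w(t,\cdot)$, and thus $Z(t)\ge Z(s)-C$.

Fix $t$, and let $\psi(s,x)\equiv C_3e^{-\lambda(\xi(x)-Z(t)+c(t-s))}$ for $s\le t$. By \eqref{4.1} and \eqref{4.2},
\[
\psi(s,x)\ge C_3\,e^{\lambda[(c'-c)(t-s)-C-\til\ell_\eps]} \qquad\text{wherever } \til w(s,x)>\eps.
\]
Taking $\eps=\tht'$, we choose $C_3$ independent of $t$ so that $\psi\ge1$ wherever $\til w>\tht'$. Now let $\eps>0$ be arbitrary and put $z\equiv\til w-\psi-\eps$. The last display shows that $z(s,\cdot)\le0$ for all sufficiently negative $s$. Wherever $z>0$ we have $f(x,\til w)=0$, and hence $z_s\le\calL z$. The maximum principle gives $z(t,\cdot)\le0$, and letting $\eps\to0$ yields
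\[
\til w(t,x)\le C_3e^{-\lambda(\xi(x)-Z(t))}.
\]

Thus each $\til w(-n,\cdot)$ satisfies the hypothesis of (iii)(a), with $a=Z(-n)$ and with $Y,\mu,\nu$ independent of $n$. Since $s_\eps$ is then also independent of $n$, there are $\tau_n$ such that
\[
\lim_{n\to\infty}\|\til w(t,\cdot)-w(t+\tau_n,\cdot)\|_\infty=0 \qquad\text{for each } t\in\bbR.
\]
Pick $y$ with $\til w(0,y)=\frac12$. Then $w(\tau_n,y)\to\frac12$. Since $w(\cdot,y)$ increases strictly from $0$ to $1$, the $\tau_n$ converge to some $\tau\in\bbR$. Therefore $\til w(t,x)=w(t+\tau,x)$, and the proof of Theorem \ref{T.1.3} is complete. \qed

\end{document}
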